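\documentclass[preprint,10pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,dsfont,geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\theoremstyle{remark}
\newtheorem{rem}{\textsf{Remark}}
\theoremstyle{plain}
\newtheorem{theo}{\textsc{Theorem}}
\newtheorem{cor}{\textsc{Corollary}}
\newtheorem{Lemme}{\textsf{Lemma}}[section]
\newtheorem{prop}{\textsc{Proposition}}[section]

\begin{document}
\begin{frontmatter}
\title{Indirect controllability of parabolic systems with constant coupling terms of zero and first order and any number of controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
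We consider $m$ heat equations coupled by constant terms of order zero and one, with Dirichlet conditions, an arbitrary control matrix and an arbitrary open control region. We assume that the Kalman matrix of the symbol has full rank at one frequency. We prove that the null controllable initial data form a subspace of finite codimension, independent of the time and of the control region. Null controllability is then equivalent to approximate controllability and to the Fattorini--Hautus test. This holds in every smooth bounded domain of dimension at most three, and in every smooth convex or analytic bounded domain of any dimension. It fails in a square. The main step is to show that a constant coefficient operator cannot annihilate, even approximately, a high frequency wave satisfying the Dirichlet condition.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\subsection{Presentation of the problem and main results}

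Fix a time $T>0$, a bounded connected open set $\Omega\subset\R^N$ of class $\mathcal C^\infty$ and a nonempty open set $\omega\subset\Omega$. We study the system of $m$ equations with $c$ controls
\begin{equation}\label{syst}
\left\{\begin{array}{ll}
\partial_ty=D\Delta y+G\cdot\nabla y+Ay+\mathds 1_\omega Bu&\text{in }(0,T)\times\Omega,\\
y=0&\text{on }(0,T)\times\partial\Omega,\\
y(0,\cdot)=y^0&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $y^0\in L^2(\Omega)^m$ and $u\in L^2((0,T)\times\Omega)^c$. All coefficients are constant. The matrix $D$ is diagonal with positive entries, while $G=(g_{ij})\in\mathcal M_m(\R^N)$, $A=(a_{ij})\in\mathcal M_m(\R)$ and $B\in\mathcal M_{m,c}(\R)$ are arbitrary. The system is \emph{null controllable} at time $T$ if every $y^0$ can be driven to $y(T)=0$. It is \emph{approximately controllable} if the states $y(T)$ reachable from any $y^0$ are dense in $L^2(\Omega)^m$.

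Duprez and Lissy \cite{DL16} characterized these properties when $c=m-1$. They asked for a natural condition with fewer controls, already for $c=m-2$ \cite[Section 1.3]{DL16}. Our answer uses the symbol and the adjoint operator
\[
\mathcal A(\xi):=-|\xi|^2D+iG\cdot\xi+A,\qquad L:=-D\Delta+G^*\cdot\nabla-A^*,
\]
the domain of $L$ being $(H^2\cap H^1_0)(\Omega;\mathbb C^m)$. The \emph{Kalman condition} and the \emph{Fattorini--Hautus condition} are
\begin{gather}
\rank\big[B\,|\,\mathcal A(\xi)B\,|\cdots|\,\mathcal A(\xi)^{m-1}B\big]=m\quad\text{for at least one }\xi\in\R^N,\tag{K}\label{K}\\
\text{no eigenfunction $\psi$ of $L$ satisfies $B^*\psi=0$ in $\Omega$.}\tag{F}\label{F}
\end{gather}
If $B\ne0$, Condition \eqref{K} only excludes a proper algebraic set of coefficients. On the domain we assume that
\begin{equation}\tag{H}\label{H}
N\leqslant3,\quad\text{or $\Omega$ is convex,}\quad\text{or no line has a contact of infinite order with $\partial\Omega$.}
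\end{equation}
The third alternative holds for every analytic domain.

\begin{theo}\label{th1}
Assume \eqref{H} and \eqref{K}. There is a finite-dimensional space $\mathcal N$, spanned by generalized eigenfunctions of $L$ and independent of $T$ and $\omega$, such that $y^0$ can be driven to zero at time $T$ if and only if $y^0\perp\mathcal N$. Moreover, for every $T>0$ and every $\omega$, the following are equivalent:
\begin{enumerate}
\item[(i)] System \eqref{syst} is null controllable at time $T$;
\item[(ii)] System \eqref{syst} is approximately controllable at time $T$;
\item[(iii)] Condition \eqref{F} holds.
\end{enumerate}
\end{theo}

Here are two situations in which both conditions are easy to check.

\begin{cor}\label{cor}
Assume \eqref{H}, and let $B=(I_c\ 0)^*$, so that the first $c$ equations are controlled.
\begin{enumerate}
\item[(i)] Suppose that for each $j>c$ there is $i<j$ with $(g_{ji},a_{ji})\ne0$ and $(g_{ki},a_{ki})=0$ for all $k>j$. Then System \eqref{syst} is null controllable at any time.
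\item[(ii)] Let $c=1$ and fix $\Omega$, $D$ and $G$. For almost every $A$, System \eqref{syst} is null controllable at any time.
\end{enumerate}
\end{cor}

For $c=m-1$, the hypothesis of (i) is the condition of \cite[Theorem 1]{DL16}. Our second theorem shows that the smoothness of $\Omega$ is essential.

\begin{theo}\label{th2}
Let $N=2$, $\alpha>0$ and $d:=1+\alpha^2$. The system
\begin{equation}\label{ex}
\partial_ty_1=\Delta y_1+\mathds 1_\omega u,\qquad
\partial_ty_2=d\Delta y_2+\partial_{x_1}y_1,\qquad
\partial_ty_3=\Delta y_3+y_1+d\,\partial_{x_1}y_2,
\end{equation}
with Dirichlet conditions, satisfies \eqref{K} and is null controllable at any time in every smooth bounded domain. For suitable $\alpha$, in the square $(0,\pi)^2$ it is approximately controllable at any time and null controllable at no time, even when $\omega=\Omega$.
\end{theo}

\begin{rem}\label{rem1}
\begin{enumerate}
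\item[(a)] By linear changes of unknown and of variable, Theorem \ref{th1} covers diagonalizable $D$ with positive eigenvalues, and any constant symmetric elliptic operator in place of $\Delta$.
\item[(b)] Without \eqref{K}, the obstruction can have infinite dimension. In the unit disc, replace the last two equations of \eqref{ex} by $\partial_ty_2=\Delta y_2+\partial_{x_1}y_1$ and $\partial_ty_3=\Delta y_3+\partial_{x_2}y_1$. Then $(0,\nabla^\perp J_0(k|x|))$ violates \eqref{F} for every positive zero $k$ of the Bessel function $J_1$.
\end{enumerate}
\end{rem}

The rest of the introduction discusses earlier work, open questions and the method. Theorem \ref{th1} and Corollary \ref{cor} are proved in Section 2, and Theorem \ref{th2} in Section 3.

\subsection{State of the art}

A general account of indirect controllability is given in \cite{survey}. When $G=0$, System \eqref{syst} decouples along the eigenfunctions of the Laplacian. Ammar-Khodja, Benabdallah, Dupaix and Gonz\'alez-Burgos \cite{ABDG} proved that it is then null controllable exactly when the Kalman rank is full at each eigenvalue. This has been extended to non-diagonalizable diffusion \cite{LZ} and, as a sufficient condition, to time-dependent matrices \cite{ALL}. On the one-dimensional torus, Fourier series decouple first order terms as well, and Koenig and Lissy \cite{KL} obtained a spectral Kalman condition there. With Dirichlet conditions and $G\neq0$, there is in general no such decoupling.

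For first order couplings in a domain, the results known to us require a special structure or many controls. Small systems are treated in \cite{Gue,BCGT,DL18}, and cascades whose active couplings have order zero in \cite{GT}. The closest works are \cite{DL16} and that of Steeves, Gharesifard and Mansouri \cite{SGM}. The latter give a generic sufficient condition when $c\geqslant(m-c)(N+1)$. Both allow a different anisotropic diffusion in each equation, which we do not.

Condition \eqref{F} is the classical test for approximate controllability \cite{Fat,Ol}. For parabolic systems it does not imply null controllability in general \cite{ABGT}. Theorem \ref{th1} establishes this implication with no restriction on the number of controls or on the pattern of the couplings, and Theorem \ref{th2} shows that corners can destroy it.

\subsection{Related open problems and perspectives}

We leave three questions open.
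\begin{itemize}
\item We do not treat the systems for which \eqref{K} fails, and we do not claim that \eqref{K} is necessary. For the system of Remark \ref{rem1}(b) in a simply connected domain, \eqref{F} amounts to the absence of solutions to Schiffer's overdetermined problem.
\item We expect \eqref{H} to be superfluous. It is used only in the last step of Section \ref{s:geo}.
\item With a different anisotropic diffusion in each equation, the characteristic ellipsoids may cross, and the induction of Section \ref{s:prop} breaks down.
\end{itemize}

\subsection{Strategy}

We write $D_x=-i\partial_x$, and similarly for other variables.

\medskip\noindent\textbf{Algebraic problem.} Condition \eqref{K} provides a scalar polynomial $q\ne0$ such that the observation $B^*\psi$ of an adjoint state determines $q(D_x)\psi$ in $\omega$. In \cite{DL16} this operator has order one and is removed by a Poincar\'e inequality. At higher order, a single boundary condition gives no such inequality.

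\medskip\noindent\textbf{Microlocal problem.} The following proposition replaces it. Let $h$ run through a sequence tending to $0$, and set
\[
P:=hD_t+h^2L-1.
\]
We call a family $v=v_h\in\mathcal C^\infty(\R\times\overline\Omega)^m$ \emph{admissible} if there is $C_0$ such that $\partial_t^k(h\partial_x)^\alpha v=O(h^{-C_0})$ locally uniformly, for all $k$ and $\alpha$.

\begin{prop}\label{rigid}
Assume \eqref{H} and let $q\neq0$ be a complex polynomial on $\R^N$. Let $v$ be admissible, with $Pv=0$ and $v|_{\R\times\partial\Omega}=0$. If $q(D_x)v=O(h^\infty)$, then $v=O(h^\infty)$, both locally uniformly on $\R\times\overline\Omega$.
\end{prop}

In particular, only finitely many Dirichlet eigenvalues of $\Delta$ have an eigenfunction annihilated by $q(D_x)$. The idea is that $P$ moves the wave front set along billiard rays, while $q$ spreads it sideways, and that a smooth boundary cannot stop this spreading. Waves that glide along the boundary are the main difficulty. We show that they can be continued outside $\Omega$ as solutions of both equations. A related continuation property of exact eigenfunctions underlies the inside--outside duality of \cite{EP}.

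\medskip\noindent\textbf{Analytic problem.} Analyticity in time and a Carleman estimate show that a very small observation forces $q(D_x)v=O(h^\infty)$ in all of $\overline\Omega$, where $v$ is built from one frequency band of the adjoint state.

\medskip\noindent\textbf{Conclusion.} Every high frequency band is therefore observable at subexponential cost. Low frequencies are handled by compactness, and we finish with the iteration of Lebeau and Robbiano \cite{LR} in the form given by Miller \cite{Mi}.

\section{Proof of Theorem \ref{th1}}

\subsection{Algebraic resolution}

The symbol of $L$ is $-\mathcal A(\xi)^*$. By \eqref{K}, the matrix obtained by stacking the symbols of $B^*,B^*L,\dots,B^*L^{m-1}$ has a minor $q\not\equiv0$ of order $m$. As in \cite{ABDG}, Cramer's rule gives polynomial matrices $M_k$ with
\begin{equation}\label{cramer}
q(D_x)I_m=\sum_{k<m}M_k(D_x)B^*L^k .
\end{equation}

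A \emph{localization} of $q$ at $w\in\R^N$ is a nonzero limit of polynomials $\eta\mapsto c_nq((\xi_n+\delta_n\eta)/h_n)$, where $c_n>0$, $\xi_n\to w$ and $h_n,\delta_n\to0^+$. This is a rescaled form of H\"ormander's localizations at infinity \cite[Section 10.2]{H}. The next lemma is akin to the generic validity of Thom's regularity condition.

\begin{Lemme}\label{local}
Let $S\subset\R^N$ be a smooth semialgebraic manifold of dimension $k$. For all $w\in S$ outside a semialgebraic set of dimension less than $k$, every localization of $q$ at $w$ is invariant under translations by $T_wS+\R w$.
\end{Lemme}

\begin{proof}
The exceptional set is semialgebraic. Suppose that it contains an open subset of $S$. There we choose semialgebraically an offending localization $Q_w$, and functions $c,\xi,h,\delta$ of $(w,\eps)$ such that, as $\eps\to0^+$,
\[
\xi\to w,\qquad h,\delta\to0,\qquad Q_{w,\eps}(\eta):=c\,q((\xi+\delta\eta)/h)\to Q_w(\eta).
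\]
We apply Puiseux's theorem with parameters \cite{Pa}. On a smaller open set, each scalar component of these functions is zero or equals $\eps^af(w,\eps^{1/p})$, with $f$ analytic and nonvanishing up to $\eps=0$.

Let $\partial$ be $\eps\partial_\eps$ or the derivative along some $e\in T_wS$. Then $\partial\xi$, $\partial Q_{w,\eps}$, $\partial c/c$, $\partial h/h$ and $\partial\delta/\delta$ have finite limits, and
\[
\partial Q_{w,\eps}=\frac{\partial c}{c}Q_{w,\eps}+\Big[\frac1\delta\Big(\partial\xi-\frac{\partial h}h\xi\Big)+\Big(\frac{\partial\delta}\delta-\frac{\partial h}h\Big)\eta\Big]\cdot\nabla_\eta Q_{w,\eps}.
\]
Multiplying by $\delta$, we get $\lim(\partial\xi-\xi\,\partial h/h)\cdot\nabla Q_w=0$. For $\partial=\eps\partial_\eps$ the limit is $-aw$ with $a>0$. For the derivative along $e$ it belongs to $e+\R w$. So $Q_w$ is invariant, a contradiction.
\end{proof}

\subsection{Propagation up to the boundary}\label{s:prop}

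In Sections \ref{s:prop}--\ref{s:geo}, $v$ satisfies the hypotheses of Proposition \ref{rigid}. We use the semiclassical calculus \cite{Zw}. \emph{Tempered} means $O(h^{-C})$, \emph{negligible} means $O(h^\infty)$, and $\WF$ is the semiclassical wave front set.

Let $d_1<\dots<d_p$ be the distinct entries of $D$, and split $v=(v_1,\dots,v_p)$ accordingly. Let $\sigma$ be dual to $t$. In the interior, $\WF(v)$ lies in $\{\sigma=0\}$ and in the union of the disjoint spheres $d_j|\xi|^2=1$. We write its points as $(t,x,\xi)$.

Let $r$ be the signed distance to $\partial\Omega$, negative in $\Omega$. Set $\nu:=\nabla r$ and $\kappa(x,\xi):=r''(x)(\xi,\xi)$. A boundary point with $\xi\cdot\nu=0$ is \emph{glancing}. It is \emph{gliding} if moreover $\kappa>0$, and \emph{diffractive} if $\kappa<0$.

We use normal coordinates $(r,y)$, with dual variables $(\rho,\eta)$. Put $U_i:=(v_i,hD_rv_i)$ and $U:=(U_i)_i$. The equation becomes
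\begin{equation}\label{normal}
(hD_r)^2v_i=R_iv_i+O(h)U .
\end{equation}
Here $R_i$ is a self-adjoint scalar tangential operator, with symbol $R_i=(1-\sigma)/d_i-|\eta|_r^2$, and $O(h)$ stands for $h$ times a tangential operator. For $\sigma$ near $0$ the numbers $R_i$ are pairwise distinct. Taylor's decoupling \cite{Ta} therefore gives, for bounded $\eta$ and on both sides of $\partial\Omega$, a tangential change of unknown $V=(I+hK)U$ which turns the system into
\begin{equation}\label{block}
hD_rV_i=\mathcal M_iV_i,\qquad \mathcal M_i=\begin{pmatrix}0&1\\R_i&0\end{pmatrix}+O(h),\qquad 1\leqslant i\leqslant p,
\end{equation}
up to negligible terms.

For a tangential point $\varpi=(r,t,y,\sigma,\eta)$ with $r\leqslant0$, let $s(\varpi)$ be the supremum of the $a$ such that $\|\Psi U\|_{L^2(r<0)}=O(h^a)$ for some tangential cutoff $\Psi$ elliptic at $\varpi$. Define $s_i$ from $U_i$ in the same way. The function $s=\min_is_i$ is lower semicontinuous and bounded below. By admissibility and interpolation, semiclassical derivatives do not lower these orders, and traces lower them by at most $1/2$. Let $\mathcal B$ be the closure of $\{s<\infty\}$. Outside $\mathcal B$, $U$ is microlocally negligible.

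Define the closed set $\W_j\subset\R\times\overline\Omega\times\{d_j|\xi|^2=1\}$ as follows. It consists of the closure of the part of $\WF(v)$ lying on the $j$-th sphere, and of the glancing points of that sphere whose tangential projection is in $\mathcal B$.

\begin{Lemme}\label{slave}
Let $\varpi$ be a boundary point. Suppose that $R_i(\varpi)<0$, or that $R_i(\varpi)>0$ and $\W_i=\emptyset$. Then $s_i\geqslant s+1$ near $\varpi$. In the second case, $U_i=O(h)U+O(h^\infty)$ near $\varpi$.
\end{Lemme}

\begin{proof}
In the first case, apply a cutoff $\Psi$ to \eqref{normal} and pair with $\Psi v_i$. The Dirichlet condition gives $\|\Psi U_i\|\leqslant Ch\|\widetilde\Psi U\|+O(h^\infty)$. Here and below, a tilde denotes a cutoff equal to $1$ near the support of the original one. In the second case, $V_i$ has no interior wave front set near $\varpi$. Since \eqref{block} is hyperbolic in $r$, $V_i$ is negligible up to the boundary.
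\end{proof}

It suffices to prove that every $\W_j$ is empty. Indeed, there is then no interior wave front set, and no boundary point of $\mathcal B$ where some $R_j$ vanishes. Near the other boundary points Lemma \ref{slave} gives $s\geqslant s+1$, that is $s=\infty$. The same elliptic estimate covers large $|\eta|$. So $v$ is negligible in $L^2_{\rm loc}(\R\times\overline\Omega)$, and locally uniformly by interpolation.

We argue by induction. From now on $\W_i=\emptyset$ for $i<j$, and we write $\W:=\W_j$ and $R:=R_j$. After a dilation, $d_j=1$. Let $\mathcal O$ be a neighbourhood of the set of boundary points where $R_i>0$ for $i<j$ and $R_i<0$ for $i>j$, chosen so that Lemma \ref{slave} applies in $\mathcal O$ to all $i\ne j$. It contains the projections of all boundary points with $|\xi|=1$ and $|\xi\cdot\nu|$ small.

We recall three facts about generalized rays \cite[Section 24.3]{H}.
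\begin{itemize}
\item Away from transversal reflections, $\dot x=2\xi$, with $\dot\xi=-2\kappa\nu$ at gliding points and $\dot\xi=0$ elsewhere.
\item Near a gliding point, the ray is a geodesic of $\partial\Omega$.
\item Transversal reflections can accumulate at a time $t_0$ only if the line $x(t_0)+\R\xi(t_0)$ has a contact of infinite order with $\partial\Omega$. In that case $\xi(t)-\xi(t_0)=o(t-t_0)$.
\end{itemize}
We need the theorem of Melrose and Sj\"ostrand \cite{MS} for $\W$. Since we deal with a system, we prove the estimates on which it rests. Below, $H_R$ is the tangential Hamilton field of $R$.

\begin{Lemme}\label{visc}
Let $\phi$ be smooth and real, and suppose that $s+\phi$ has a finite local minimum at $\varpi\in\mathcal O$. Then, at $\varpi$,
\begin{equation}\label{v1}
R\geqslant0\quad\text{and}\quad|H_R\phi|\leqslant2\sqrt R\,|\partial_r\phi| .
\end{equation}
If moreover $R=0$ and $\partial_r\phi>0$ at $\varpi$, then $2\partial_r\phi\,\partial_rR+H_R^2\phi\geqslant0$ at $\varpi$.
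\end{Lemme}

\begin{proof}
Adding a constant and a quartic term to $\phi$, we make the minimum strict and equal to $0$. Let $\chi$ be a cutoff with small support, equal to $1$ near $\varpi$. By Lemma \ref{slave}, $s(\varpi)=s_j(\varpi)$. Hence $\Op(\chi h^\phi)v_j$ has norm $h^{o(1)}$ along a subsequence. Let $w$ be this function divided by its norm.

Let $\ell:=|\log h|$ and $P_0:=(hD_r)^2-R$, with symbol $p_0$. Let $X$ be a symmetric quantization of $H_{p_0}\phi=2\rho\,\partial_r\phi-H_R\phi$. Terms supported away from $\varpi$ gain a power of $h$. So do the remainders of the calculus and the terms coming from the other blocks. Thus $w$ and $hD_rw$ concentrate at $\varpi$, and
\[
P_0w=ih\ell Xw+f,\qquad\|f\|\leqslant Ch(1+\|hD_rw\|),\qquad w|_{r=0}=0 .
\]
Pair this equation with $w$. The real part gives $\|hD_rw\|^2\to R(\varpi)$, and the imaginary part gives $\langle Xw,w\rangle\to0$. This proves \eqref{v1}.

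Pairing with $Xw$ gives
\[
\Im\langle P_0w,Xw\rangle\geqslant h\ell\|Xw\|^2-Ch\|Xw\|\geqslant-Ch/\ell .
\]
On the other hand, integration by parts yields
\[
2h^{-1}\Im\langle P_0w,Xw\rangle=\langle\Op(H_{p_0}^2\phi)w,w\rangle-2\langle\Op(\partial_r\phi)h\partial_rw,h\partial_rw\rangle_{r=0}+o(1).
\]
If $\partial_r\phi>0$, the boundary contribution is nonpositive. If $R(\varpi)=0$, then $hD_rw\to0$, so the first term tends to $(2\partial_r\phi\,\partial_rR+H_R^2\phi)(\varpi)$.
\end{proof}

\begin{prop}\label{rays}
The set $\W$ is invariant along interior lines and under transversal reflections at points of $\mathcal O$. In $\mathcal O$, its tangential projection is $\mathcal B$. Through each glancing point of $\W$ passes a generalized ray contained in $\W$, defined on an open time interval.
\end{prop}

\begin{proof}
\emph{(a) Interior points.} Near the $j$-th sphere, $P$ reduces to a block with scalar principal symbol $\sigma+|\xi|^2-1$. Real principal type propagation applies.

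\emph{(b) Reflection.} Boundary points of $\mathcal O$ with $R<0$ are not in $\mathcal B$, by Lemma \ref{slave}. If $R>0$, decouple $V_j$ further into $V_j^\pm$, corresponding to $\rho=\pm\sqrt R$, with $v_j=V_j^++V_j^-+O(h)U$. Suppose that one of the two half-lines is not in $\W$, so that, say, $V_j^+$ is negligible up to the boundary. Then $V_j^-=O(h)U$ at $r=0$. The hyperbolic energy estimate and Lemma \ref{slave} give $s\geqslant s+1/2$ at all nearby boundary points. Hence $V_j^-$ is negligible too, and the point is not in $\mathcal B$.

\emph{(c) Diffraction.} Let $\varpi_0\in\mathcal B$ be diffractive, and suppose that one tangent half-line is not in $\W$. Every nearby broken ray passes close to that half-line. By (a) and (b), $\mathcal B\subset\{r=R=0\}$ near $\varpi_0$. Take $\phi=M(Cr+\phi_0)$, where $\phi_0$ is the squared tangential distance to $\varpi_0$. As $M\to\infty$, $s+\phi$ has finite local minima at points tending to $\varpi_0$. Since $\partial_rR(\varpi_0)=2\kappa<0$, this contradicts Lemma \ref{visc} for large $C$. So both half-lines are in $\W$.

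\emph{(d) General glancing points.} If $\phi|_{\mathcal B}$ has a local minimum at $\varpi\in\mathcal O$, then \eqref{v1} holds there. To see this, make the minimum strict and apply Lemma \ref{visc} to $M\phi$ with $M\to\infty$. This is the proximal normal criterion for weak invariance \cite[Chapter 4, Theorem 2.4]{CLSW}. Through each point of $\mathcal B\cap\mathcal O$ there is thus a Lipschitz curve in $\mathcal B$ with tangential velocity $-H_R$ and $|\dot r|\leqslant2\sqrt R$.

Along this curve $|\dot R|\leqslant C\sqrt R$. If it starts at a glancing point $\varpi$, then $R$ and $r$ are $O(\delta^2)$ at time $\delta$. So $\mathcal B$ contains a point at distance $O(\delta^2)$ from $\exp(-\delta H_{R|_{r=0}})\varpi$, for both signs of $\delta$ and locally uniformly in $\varpi$.

In \cite{MS} and \cite[Section 24.5]{H}, generalized rays are constructed from properties (a)--(d) as limits of polygonal approximations. That construction involves only the closed set, so it applies to $\W$.
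\end{proof}

\subsection{Continuation of gliding waves across the boundary}

\begin{prop}\label{ext}
Let $\Gamma$ be a compact set of gliding points with $|\xi|=1$. There is a tempered family $v^\sharp$ on $\R^{1+N}$ such that, in a neighbourhood of $\Gamma$ in $T^*\R^{1+N}$:
\begin{enumerate}
\item[(i)] $Pv^\sharp$ and $q(D_x)v^\sharp$ are microlocally negligible;
\item[(ii)] $\W\cap\Gamma\subset\WF(v^\sharp)$ and $\WF(v^\sharp)\cap\{r\leqslant0\}\subset\W$;
\item[(iii)] every point of $\WF(v^\sharp)\cap\{r>0\}$ satisfies $\xi\cdot\nu\ne0$ and lies on a line issued from $\W$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: a spectral gap.} Write $R=R^0+rR^1(r)$. On $\Gamma$, the symbol of $R^1$ is $2\kappa>0$. We modify the operators away from $\Gamma$ so that they are bounded, with $R^0$ and $R^1$ self-adjoint, $R^1\geqslant c>0$, and $R_i\leqslant-c$ for $i>j$. Set
\[
\Lambda:=h^{-2/3}R^0,\qquad\beta:=h^{2/3}+|r| .
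\]
Fix a small $c_0>0$. In Steps 1--3, $\chi$ denotes any smooth function supported in $(-\infty,c_0)$ and equal to $1$ near $-\infty$. For a bounded tangential operator $\Psi$ we have $\mathrm{ad}_\Lambda^k\Psi=O(h^{k/3})$, whence
\begin{equation}\label{comm}
[\chi(\Lambda),\Psi]=O(h^{1/3})\widetilde\chi(\Lambda)+O(h^\infty).
\end{equation}
Let $\Psi$ be a cutoff near $\Gamma$, and $w:=\chi(\Lambda)\Psi v_j$. By scaling, $\|hD_rw\|^2+\||r|^{1/2}w\|^2\geqslant ch^{2/3}\|w\|^2$. For small $c_0$ we deduce
\[
\langle P_0w,w\rangle\geqslant c\big(\|hD_rw\|^2+\|\beta^{1/2}w\|^2\big).
\]
In $P_0w$, the commutator with $\chi(\Lambda)$ has size $|r|h^{1/3}$, because $\chi(\Lambda)$ commutes with $R^0$ and $D_r$. All other terms have size $h$. For $i>j$ we use the elliptic estimate and \eqref{comm}, and for $i<j$ we use $U_i=O(h)U$. In the norm
\[
\|U\|_*:=\|\beta^{1/2}v_j\|+\|hD_rv_j\|+\sum_{i\ne j}\|U_i\|\geqslant h^{1/3}\|U\|,
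\]
these bounds give
\[
\|\chi(\Lambda)\Psi U\|_*\leqslant Ch^{1/3}\|\widetilde\chi(\Lambda)\widetilde\Psi U\|_*+O(h^\infty).
\]
By iteration, $\chi(\Lambda)\Psi U$ is negligible. By \eqref{comm} and interpolation, so is $\chi(\Lambda)\Psi V_j|_{r=0}$.

\medskip\textbf{Step 2: a Cauchy problem in a thin layer.} Fix $\gamma\in(4/9,1/2)$ and let $0\leqslant r\leqslant h^\gamma$. Let $\widehat{\mathcal M}$ be $\mathcal M_j$ with $R$ replaced by
\[
\widehat R:=h^{2/3}\max(\Lambda,c_0/2)+rR^1\geqslant c\beta .
\]
For a solution $Y=(Y^1,Y^2)$ of $hD_rY=\widehat{\mathcal M}Y$, the energy $\mathcal E=\langle\widehat RY^1,Y^1\rangle+\|Y^2\|^2$ satisfies $|\partial_r\mathcal E|\leqslant C\|Y\|^2\leqslant C\mathcal E/\beta$. Put $|Y|_r:=\beta^{-C}\mathcal E^{1/2}$. Then, for every $Y$,
\begin{equation}\label{duh}
\sup_r|Y|_r\leqslant|Y|_0+h^{-1}\int_0^{h^\gamma}|(hD_r-\widehat{\mathcal M})Y|_r\,dr .
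\end{equation}

Let $Y$ solve $hD_rY=\widehat{\mathcal M}Y$ with $Y(0)=\Psi V_j|_{r=0}$, where $\Psi=1$ near $\Gamma$. By \eqref{duh}, $Y$ is tempered. In the norm $|\cdot|_r$, the commutator $[\chi(\Lambda),\widehat{\mathcal M}]$ has size $h^{1/3}\beta^{1/2}$. Step 1 and \eqref{duh} give
\[
\sup_r|\chi(\Lambda)Y|_r\leqslant Ch^{3\gamma/2-2/3}\sup_r|\widetilde\chi(\Lambda)Y|_r+O(h^\infty).
\]
The exponent is positive, so every $\chi(\Lambda)Y$ is negligible. We call this the \emph{gap property}. By \eqref{comm} it is preserved by tangential operators. It implies that $(\widehat{\mathcal M}-\mathcal M_j)Y$ is negligible, so $Y$ solves \eqref{block} near $\Gamma$.

We also have the following uniqueness statement.
\begin{quote}
(U) Suppose that a tempered $Y'$ has the gap property, and that in some open tangential set it solves \eqref{block} with negligible data at $r=0$. Then it is negligible in that set for $0\leqslant r\leqslant h^\gamma$.
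\end{quote}
Indeed, for a cutoff $\Psi'$ in that set, $[\Psi',\mathcal M_j]$ has size $h\beta^{-1/2}$ in the norm $|\cdot|_r$. So \eqref{duh} gains a factor $h^{\gamma/2}$ at each iteration.

\medskip\textbf{Step 3: the second equation.} Extend $V_j$ by $Y$ and replace the other blocks by $0$. Apply $(I+hK)^{-1}$, and call $v'$ the first component of the result. Near $\Gamma$, $Pv'$ is negligible for $r<h^\gamma$.

The operator $q(D_x)$ commutes with $P$. After normal derivatives are eliminated, it acts on the unknown $V$ as a tempered tangential matrix $\mathcal Q$ commuting with the system \eqref{block}. Its blocks satisfy
\[
\mathcal M_i\mathcal Q_{ik}-\mathcal Q_{ik}\mathcal M_k=hD_r\mathcal Q_{ik}.
\]
For $i\ne k$ the principal symbols of $\mathcal M_i$ and $\mathcal M_k$ have disjoint spectra, so $\mathcal Q_{ik}$ vanishes order by order. Since $q(D_x)v$ is negligible, so is $\mathcal Q_{jj}V_j$ for $r\leqslant0$. By (U), so is $\mathcal Q_{jj}Y$. Hence $q(D_x)v'$ is negligible near $\Gamma$ for $r<h^\gamma$.

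\medskip\textbf{Step 4: continuation to a fixed neighbourhood.} Let $w:=\chi_0(r/h^\gamma)v'$, microlocalized near $\Gamma$, where $\chi_0=1$ on $(-\infty,1/3]$ and $\chi_0=0$ on $[2/3,\infty)$. Near $\Gamma$, the families $f:=Pw$ and $g:=q(D_x)w$ are carried by $h^\gamma/3\leqslant r\leqslant2h^\gamma/3$.

Since $\gamma<1/2$, we may use the calculus of symbols varying at scale $h^\gamma$. For each $\eps>0$, the gap property makes $Y$ negligible where $R^0\leqslant-\eps h^\gamma$, and ellipticity makes it negligible where $|\rho^2-R|\geqslant\eps h^\gamma$. So $f$ and $g$ are carried by $\rho^2\geqslant ch^\gamma$. Split them as $f_++f_-$ and $g_++g_-$ according to the sign of $\rho=\xi\cdot\nu$. The identity $Pg=q(D_x)f$ splits as well:
\[
Pg_\pm=q(D_x)f_\pm+O(h^\infty)\quad\text{near }\Gamma .
\]

Let $E_+$ and $E_-$ be the forward and backward fundamental solutions of $P$ in $\R^{1+N}$. Restrict them to bounded frequencies and cut them off smoothly at a small fixed time. They commute with $q(D_x)$. Define
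\[
v^\sharp:=w-E_+f_+-E_-f_- .
\]
By Egorov's theorem in the same calculus, $E_\pm f_\pm$ is carried by short forward, respectively backward, segments issued from the carrier of $f_\pm$. Both $r$ and $|\rho|$ increase along these segments, because $\kappa>0$. Consequently the errors due to the time cutoff stay away from $\Gamma$, and $v^\sharp-v'$ is negligible for $r\leqslant0$ near $\Gamma$. Near $\Gamma$ we obtain $Pv^\sharp=O(h^\infty)$ and
\[
q(D_x)v^\sharp=g-E_+Pg_+-E_-Pg_-+O(h^\infty)=O(h^\infty).
\]
This is (i).

Near $\Gamma$, $\WF(w)$ lies in $\{r\leqslant0,\ \rho^2=R\}$, and by (U) it projects into $\mathcal B$. So it lies in $\W$. This gives (iii) and the second inclusion in (ii). Finally, if a point of $\Gamma$ is not in $\WF(v^\sharp)$, then $V_j$ is negligible near its projection. Hence $s\geqslant s+1$ there, and the point is not in $\W$.
\end{proof}

\subsection{A Holmgren theorem at a fixed frequency}

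The next lemma is in the spirit of the microlocal Holmgren theorems of \cite{Sj} and of \cite[Section 11.3]{H}. Its proof adapts an idea of Zerner \cite{Ze}. The point is to isolate a part of the wave front set governed by a single localization. Recall that $\ell=|\log h|$.

\begin{Lemme}\label{holm}
Let $w$ be supported in a fixed compact subset of $\R^n$, with $|w|\leqslant h^{-C_0}$. Let $(X_0,\Xi_0)\in\WF(w)$ and $\eps>0$. There are a subsequence and frequencies $\Xi_h\to\Xi$, with $|\Xi-\Xi_0|\leqslant\eps$, such that every further subsequence admits a closed set $Z$ with the following properties.
\begin{enumerate}
\item[(i)] $\dist(X_0,Z)\leqslant3\eps$ and $Z\times\{\Xi\}\subset\WF(w)$.
\item[(ii)] Let $p_h$ be polynomials of bounded degree with $p_h(\Xi_h+h\ell\,\cdot)\to Q\ne0$. Let $X\in Z$ satisfy $(X,\Xi)\notin\WF(p_h(hD_X)w)$. If $\Theta$ is $\mathcal C^1$, $\Theta|_Z$ has a local maximum at $X$ and $\nabla\Theta(X)\ne0$, then the principal part of $Q$ vanishes at $\nabla\Theta(X)$.
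\end{enumerate}
\end{Lemme}

\begin{proof}
For a positive definite quadratic form $b$, let $\mathcal G_b$ be the multiple of $e^{-\ell b}$ with integral $1$. Define the entire function
\[
T_b:=\mathcal G_b*(e^{-iX\cdot\Xi_h/h}w).
\]
We write $M$ for the form $M|\cdot|^2$.

\emph{Choice of $\Xi_h$.} There is a cutoff $\chi$ supported in $B(X_0,\eps)$ such that, along a subsequence, $|\widehat{\chi w}|\geqslant h^C$ somewhere in $B(\Xi_0/h,\eps/2h)$. Let $g_M:=\mathds 1_{B(X_0,2\eps)}*\mathcal G_M$. For large $M$ we have $\chi w=\chi g_Mw+O(h^{C+1})$. Hence $|\widehat{g_Mw}(\Xi_h/h)|\geqslant ch^C$ for some $\Xi_h\in B(\Xi_0,\eps)$, which we may assume convergent. This Fourier coefficient is the integral of $T_M$ over $B(X_0,2\eps)$, so
\begin{equation}\label{low}
\sup_{B(X_0,2\eps)}|T_M|\geqslant ch^C .
\end{equation}
We make this choice for one $M$ with $M\eps^2>C+C_0+2$.

\emph{Definition of $Z$.} We declare that $X\notin Z$ if $X$ has a real neighbourhood on which, for every $k$, $T_b=O(h^k)$ for some form $b\geqslant k|\cdot|^2$. The set $Z$ is closed and does not depend on the linear coordinates. It satisfies $Z\times\{\Xi\}\subset\WF(w)$.

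If $b'>b$, then $T_b=\mathcal G_{b''}*T_{b'}$, with $b''\to b$ as $b'\to\infty$. It follows first that, on a compact set disjoint from $Z$, $T_{M'}=O(h^{cM'-C_0-1})$ for all $M'$. A second application, with $M'\to\infty$, gives for every $b$ and small $h$, locally uniformly,
\begin{equation}\label{up}
|T_b(X+iY)|\leqslant h^{-C_0-1}\exp\Big(\ell b(Y)-\ell\min_{X'\in Z}b(X-X')\Big).
\end{equation}
(If $Z$ were empty, $T_b$ would be negligible.) Together with \eqref{low}, this proves (i).

\emph{Proof of (ii).} Suppose that the conclusion fails at $X=0$. Choose linear coordinates such that $Z\subset\{X_1\leqslant o(|X|)\}$ near $0$, and such that the principal part of $Q$ has no zero in $\{\zeta\in\mathbb C^n:0<|\zeta|\leqslant20|\zeta_1|\}$. Fix a small $\delta>0$, and put
\[
\phi(X+iY):=\tfrac14|X-\delta e_1|^2+2|Y|^2 .
\]
Since $0\in Z$, there is $k$ with the following property. For every large $M$, along a subsequence, $|T_M|\geqslant h^k$ at some real point where $\phi\leqslant0.3\,\delta^2$.

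Let $z_h=X+iY$ maximize $|T_M|h^{M\phi}$ on $\{|z|\leqslant4\delta\}$. For large $M$, \eqref{up} gives
\[
\dist(X,Z)^2+\tfrac14|X-\delta e_1|^2+|Y|^2\leqslant\delta^2/3 .
\]
In particular $|z_h|\leqslant3\delta$ and $X_1\leqslant0.6\,\delta$. Any limit $\zeta$ of $\partial_z\phi(z_h)=\frac14(X-\delta e_1)-2iY$ thus satisfies $|\zeta_1|\geqslant\delta/10$ and $|\zeta|\leqslant2\delta$.

By maximality, the functions $z\mapsto T_M(z_h+z/\ell)/T_M(z_h)$ subconverge to an entire function bounded by $|e^{2M\zeta\cdot z}|$. By Liouville's theorem, the limit is $e^{2M\zeta\cdot z}$.

Now $p_h(\Xi_h+hD_z)T_M$ is the same transform applied to $p_h(hD_X)w$. At $z_h$ it is $O(h^{cM-C})$, with $c>0$ and $C$ independent of $\delta$ and $M$. On the other hand $|T_M(z_h)|\geqslant h^{M\delta^2}$. Passing to the limit, we find $Q(-2iM\zeta)=0$. This is impossible for large $M$.
\end{proof}

\subsection{Proof of Proposition \ref{rigid}}\label{s:geo}

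Suppose that $\W\ne\emptyset$, and let $\mathcal F$ be its projection on the unit sphere. Let $S$ be a closed semialgebraic subset of the sphere containing $\mathcal F$, of minimal dimension $k$. Remove from $S$ a closed semialgebraic set of lower dimension, so as to obtain a smooth $k$-dimensional manifold $S^\circ$ at every point of which the conclusion of Lemma \ref{local} holds. If $k=N-1$, remove also the zeros of the principal part of $q$. By minimality, $\mathcal F\cap S^\circ\ne\emptyset$.

For $\xi\in S^\circ$, let
\[
E_\xi:=(T_\xi S^\circ+\R\xi)^\perp ,
\]
and let $\Pi_\xi$ be the orthogonal projection on $E_\xi$.

\begin{Lemme}\label{spread}
Let $w$ be $v$ near an interior point, or $v^\sharp$ near $\Gamma$. Let $(t_0,x_0,\xi_0)\in\WF(w)$ with $\xi_0\in S^\circ$. There are $\xi\in S^\circ$ arbitrarily close to $\xi_0$, a closed set $Z$ passing arbitrarily close to $(t_0,x_0)$, and a nonzero homogeneous polynomial $Q_0$ on $E_\xi$ of degree at most $\deg q+1$, such that in the region considered:
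\begin{enumerate}
\item[(i)] $Z\times\{\xi\}\subset\WF(w)$, and $Z$ is invariant under the flow of $\partial_t+2\xi\cdot\nabla_x$;
\item[(ii)] $Q_0(\Pi_\xi\nabla_x\Theta)=0$ at every local maximum on $Z$ of a $\mathcal C^1$ function $\Theta$.
\end{enumerate}
Moreover $k\leqslant N-2$.
\end{Lemme}

\begin{proof}
The principal part of $q$ vanishes on $\WF(w)$. Hence $k\leqslant N-2$ and $E_\xi\ne0$. Apply Lemma \ref{holm} to a cutoff of $w$, along a subsequence for which the two normalized families of polynomials below converge. The normalizing factors are tempered.

First take for $p_h$ a multiple of $q(\cdot/h)$. By Lemma \ref{local}, the limit $Q(\eta)$ depends only on $\Pi_\xi\eta$. Let $Q_0$ be its principal part, multiplied by a nonzero linear form on $E_\xi$ in order to cover the case $\nabla\Theta=0$. This gives (ii).

Next take for $p_h$ a multiple of the determinant of the symbol of $P$. Write $\Xi_h=(\sigma_h,\xi_h)$ and divide the rows of the $j$-th block by $|\sigma_h+|\xi_h|^2-1|+h\ell$. The terms of size $h$ disappear in the limit. So the principal part of the limit is a nonzero multiple of a power of $\sigma+2\xi\cdot\eta$. Every exterior normal of $Z$ therefore annihilates $\partial_t+2\xi\cdot\nabla_x$, and Bony's invariance theorem \cite[Theorem 8.5.11]{H} gives (i).
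\end{proof}

Given $\xi\in S^\circ$ and a unit vector $n\in E_\xi$, choose a smooth function $F$ vanishing on $S$, with $\nabla F(\xi)=n$. Its derivatives can be bounded locally uniformly in $\xi$. Set
\[
\Phi(x,\xi'):=\int_0^1\nu\cdot\nabla F\big(\xi'-2a(\xi'\cdot\nu)\nu\big)\,da,\qquad\nu=\nu(x).
\]
At a transversal reflection point of $\W$ with small angle, both directions belong to $S$, by Proposition \ref{rays}. Therefore
\begin{equation}\label{refl}
\Phi=0\quad\text{at all such reflection points.}
\end{equation}

\textbf{Step 1: two estimates near gliding points.} Near a gliding point, let $\hat x$ be the point of the line $x+\R\xi$ where $r$ is locally minimal. Put
\[
\zeta:=-r(\hat x),\qquad\hat\kappa:=\kappa(\hat x,\xi).
\]
These are smooth functions of the line, and $\nabla_x\zeta=-\nu(\hat x)$. We claim that on $\W$, for $\xi$ in a compact subset of $S^\circ$,
\begin{align}
|\Pi_\xi\nabla_x\log\hat\kappa|&\leqslant C_1\quad\text{at all gliding points},\label{g1}\\
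|\Pi_\xi\nabla_x\zeta|&\leqslant C_\Gamma\,\zeta\quad\text{near any compact set $\Gamma$ of gliding points}.\label{g2}
\end{align}
It matters that $C_1$ does not depend on a lower bound for $\kappa$.

To prove \eqref{g1}, follow the geodesic through the gliding point, by arclength. It lies in $\W$, so $F(\xi)=0$ along it. As $\dot\xi=-\kappa\nu$, we get $\nu\cdot\nabla F=0$. A second differentiation gives
\[
r''(\xi,\nabla F-a\xi)=0,\qquad\text{where }a:=F''(\nu,\nu).
\]
In a third differentiation, every term other than the one containing $r'''$ has a factor $\dot\xi$ or $\kappa$. Thus $r'''(\xi,\xi,n-a\xi)=O(\kappa)$. By the displayed identity, $n-a\xi$ is tangent to the hypersurface $\{\xi\cdot\nu=0\}$, on which $\hat\kappa=\kappa$. Hence $n\cdot\nabla_x\hat\kappa=r'''(\xi,\xi,n-a\xi)$, and \eqref{g1} follows.

When $\zeta=0$, \eqref{g2} is the identity $\nu\cdot n=0$ just obtained. When $\zeta>0$, the line cuts a chord of length $O(\sqrt\zeta)$ with transversal ends. By \eqref{refl}, $\Phi(\cdot,\xi)$ vanishes at both ends. So $n\cdot\nu(\hat x)=\Phi(\hat x,\xi)=O(\zeta)$.

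\medskip\textbf{Step 2: $\W$ has no gliding point over $S^\circ$.} Suppose that $(t_0,x_0,\xi_0)$ is one, say with $t_0=0$. By compactness and homogeneity, there is $C_2$ with the following property. Every polynomial $Q_0$ as in Lemma \ref{spread} is free of zeros on some closed ball of $E_\xi$ with radius $C_1+2$ and centre $e$, $|e|\leqslant C_2$.

Let $\Gamma$ be the set of gliding points $(t,x,\xi_0)$ with $|t|\leqslant C_3$ and $\log\kappa\geqslant-C_3$, where $C_3$ is chosen below. Take $v^\sharp$ from Proposition \ref{ext}, and assume $C_\Gamma\geqslant1$. Fix a small compact neighbourhood $\mathcal U$ of the projection of $\Gamma$ on $\R^{1+N}$. Since $\W$ is closed, \eqref{g1} holds with the constant $C_1+1$ at all points of $\W$ over $\mathcal U$ with $\xi$ close to $\xi_0$.

Let $\zeta_0>0$ be small. Take $\xi$, $Z$ and $Q_0$ from Lemma \ref{spread}, with $\zeta\leqslant\zeta_0$ at some point of $Z$ close to $(0,x_0)$. Take the corresponding $e$. By Proposition \ref{ext}, every point of $Z\cap\mathcal U$ with $x=\hat x$ has $\zeta\geqslant0$ and gives a point of $\W$. On this compact set, maximize
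\[
\Theta:=e\cdot x+\log\hat\kappa-(\xi\cdot x-2t)^2-C_\Gamma^{-1}\log(1+\zeta/\zeta_0).
\]
Compare with the value near $(0,x_0)$. At the maximum, the three quantities
\[
|t|,\qquad-\log\hat\kappa,\qquad C_\Gamma^{-1}\log(1+\zeta/\zeta_0)
\]
are bounded above by a constant depending only on $C_2$, $\Omega$ and $\kappa(x_0,\xi_0)$. We take $C_3$ larger than this constant. If $\zeta_0$ and $|\xi-\xi_0|$ are small enough, the maximum is then attained in the interior of $\mathcal U$.

Both $Z$ and $\Theta$ are invariant along rays, so this is a local maximum on $Z$. By \eqref{g1} and \eqref{g2}, $|\Pi_\xi\nabla_x\Theta-e|\leqslant C_1+2$ there. This contradicts Lemma \ref{spread}(ii).

\medskip\textbf{Step 3: an extreme ray.} Let $(t_0,x_0,\xi)$ be any point of $\W$ with $\xi\in S^\circ$. Put $z:=x-2t\xi$ and $z_0:=x_0-2t_0\xi$. The set
\[
\mathcal L:=\{(t,x):\ (t,x,\xi)\in\W,\ z-z_0\in E_\xi\}
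\]
is compact. We claim that no maximizer $(t_*,x_*)$ of $|z-z_0|$ on $\mathcal L$ is an interior point.

Suppose otherwise, and let $e:=z_*-z_0$. On $\mathcal L$ we have $e\cdot(z-z_*)\leqslant-|z-z_*|^2/2$. Fix a small $\eps>0$. For large $M$, the function
\[
\Theta:=e\cdot\Pi_\xi(z-z_*)-M|(1-\Pi_\xi)(z-z_*)|^2
\]
is negative at all $(t_*,x)$ with $|x-x_*|=\eps$ and $(t_*,x,\xi)\in\W$. It vanishes at $(t_*,x_*)$. As $\W$ is closed, this strict comparison persists when $e$ and $\xi$ are replaced by nearby $e'$ and $\xi'$. Take $\xi'$, $Z$ and $Q_0$ from Lemma \ref{spread}. The perturbed function has a local maximum on $Z$. Hence $Q_0(\Pi_{\xi'}e')=0$ for all $e'$ near $e$, which is absurd.

No maximizer is a transversal boundary point either, since the adjacent interior points of its line would be maximizers. So all maximizers are glancing. Choose one with $t_*$ maximal, and follow forward a generalized ray of $\W$ from it. For a short time its direction stays in $S^\circ$, so by Step 2 it meets no gliding point. It is not straight on any initial interval, by the choice of $t_*$. Therefore \emph{transversal reflections accumulate at $t_*$}.

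It follows that the line $x_*+\R\xi$ has a contact of infinite order with $\partial\Omega$, and that $\W$ has interior points over $S^\circ$. Along the ray,
\[
x(t)=x_*+2(t-t_*)\xi+o(t-t_*),\qquad\xi(t)=\xi+o(t-t_*).
\]
So \eqref{refl} gives $\Phi=\xi\cdot\nabla_x\Phi=0$ at $(x_*,\xi)$. Since $\kappa(x_*,\xi)=0$, this means that
\begin{equation}\label{end}
\nu(x_*)\cdot n=0\quad\text{and}\quad r''(x_*)(\xi,n)=0\qquad\text{for all }n\in E_\xi+\R\xi .
\end{equation}

\textbf{Step 4: use of \eqref{H}.} If no line has a contact of infinite order, we already have a contradiction.

Suppose that $\Omega$ is convex. By \eqref{end}, $x_0$ lies in the tangent hyperplane at $x_*$, so $x_0\notin\Omega$. The starting point was arbitrary, and $\W$ has interior points over $S^\circ$. This is a contradiction.

Suppose finally that $N\leqslant3$. We have $k\leqslant N-2$ by Lemma \ref{spread}. Also $k\neq0$, since the reflections produce distinct directions arbitrarily close to $\xi$. Thus $N=3$ and $S^\circ$ is a curve. Parametrize it locally by arclength as $\xi(a)$, and write $E_\xi=\R n(\xi)$.

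By \eqref{end}, $\nu(x_*)=\pm\xi'(a)$, and $r''(x_*)(\xi,\cdot)$ vanishes on the whole tangent plane. Hence $a$ is a critical value of the projection $(x,a)\mapsto a$ of the smooth surface
\[
\{(x,a):\ x\in\partial\Omega,\ \xi(a)\cdot\nu(x)=0,\ \xi'(a)\cdot\nu(x)\ne0\}.
\]
This applies to every $\xi\in\mathcal F\cap S^\circ$. By Sard's theorem, $\mathcal F\cap S^\circ$ has length zero, so it is totally disconnected.

Since $E_\xi$ is a line, Lemma \ref{spread}(ii) and Bony's theorem show that the sets $Z$ are invariant under translation along $n(\xi)$. Passing to the limit, so is the interior part of $\W$ over $S^\circ$.

Take one of the reflections found in Step 3, at a point $x_1$, from $\xi^-$ to $\xi^+$. Near $x_1$, the plane $x_1+\R\xi^-+\R n(\xi^-)$ cuts $\partial\Omega$ along a smooth curve. Every point of this curve carries a point of $\W$ with direction $\xi^-$. The reflected direction varies continuously in $\mathcal F\cap S^\circ$, so it equals $\xi^+$. Thus $\nu$ is constant along the curve, which is therefore a straight segment. As $\W$ is closed, the same argument applies at the ends of the segment. So $\partial\Omega$ contains a whole line, which is impossible.

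Hence $\W=\emptyset$. This completes the induction and proves Proposition \ref{rigid}.\qed

\subsection{Analytic resolution}

Adding a constant to $L$ changes neither the hypotheses nor the conclusions of Theorem \ref{th1}. Since $|\Im\langle L\psi,\psi\rangle|\leqslant C\|\psi\|_{H^1}\|\psi\|$, we may assume that the set
\[
\mathcal P:=\{z:\ \Re z\geqslant1,\ |\Im z|\leqslant\min(C\sqrt{\Re z},\tfrac12\Re z)\}
\]
contains the $1$-neighbourhood of the numerical range of $L$. The Cauchy integral then gives $\|f(L)\|\leqslant C\sup_{\mathcal P}|z^2f(z)|$ for holomorphic $f$. With elliptic regularity, this yields
\begin{equation}\label{semi}
\|e^{-\zeta L}\|_{L^2\to H^k}\leqslant C_k(\Re\zeta)^{-C_k}e^{C|\Im\zeta|^2/\Re\zeta},\qquad0<\Re\zeta\leqslant1 .
\end{equation}
Our frequency bands are defined by $F_\mu(z):=e^{-(z-\mu)^2/\mu}$. For $\mu\geqslant1$,
\begin{equation}\label{gauss}
|F_\mu(z)|\leqslant Ce^{-|z-\mu|^2/(2\mu)}\quad\text{on }\mathcal P .
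\end{equation}
Set $\theta:=19/20$ and $O_\delta(\psi):=\|B^*e^{-tL}\psi\|_{L^2((0,\delta)\times\omega)}$.

\begin{prop}\label{band}
For all large $\mu$ and all $\psi\in L^2(\Omega)^m$,
\[
\|F_\mu(L)\psi\|\leqslant e^{\mu^\theta}O_1(\psi)+\mu^{-2}\|\psi\| .
\]
\end{prop}

\begin{proof}
Otherwise, along a sequence $\mu=h^{-2}\to\infty$, there are unit vectors $\psi$ with
\[
\|F_\mu(L)\psi\|>h^4,\qquad O_1(\psi)\leqslant C\mu^2e^{-\mu^\theta}.
\]
Define $v(t):=e^{-ith(L-\mu)}F_\mu(L)\psi$ by the functional calculus. By \eqref{gauss} and elliptic regularity, $v$ is admissible. It solves $Pv=0$ with the Dirichlet condition. We show that $q(D_x)v$ is negligible, which contradicts Proposition \ref{rigid}.

Let $t$ stay in a bounded set, fix a ball $\omega_0\Subset\omega$, and put
\[
a:=\mu^{-1/5},\quad b:=\mu^{-1/12},\quad k_0:=\lfloor a\mu\rfloor,\quad w_k:=q(D_x)\Big(\frac L{4\mu}\Big)^kv(t)\quad(0\leqslant k\leqslant k_0).
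\]
By \eqref{gauss}, $\|w_k\|_{H^1}\leqslant\mu^C2^{-k}$. Since the coefficients are constant, $Lw_k=4\mu w_{k+1}$ in $\Omega$. No boundary condition holds for $w_k$.

\medskip\textbf{Step 1: smallness in $\omega_0$.} Let $g(\zeta):=q(D_x)e^{-\zeta L}\psi|_{\omega_0}$. By \eqref{cramer}, $g$ is a combination of derivatives of the observation. Interpolation with \eqref{semi} gives $\|g\|\leqslant e^{-\mu^\theta/3}$ on $[a/2,1/2]$.

Consider the two squares of side $4b$ built on the segment $[a/2,a/2+4b]$. On them $\|g\|\leqslant e^{C\mu^{1/5}}$. At points with $|\Re\zeta-a|\leqslant a/4$ and $|\Im\zeta|\leqslant2b$, the harmonic measure of the segment is at least $ca/b$. Since $\mu^\theta a/b=\mu^{5/6}$, the two-constants theorem gives $\|g(\zeta)\|\leqslant e^{-c\mu^{5/6}}$ at these points.

The Fourier representation of the Gaussian gives, after a shift of contour,
\[
w_k|_{\omega_0}=\frac1{2i\sqrt\pi\,h}\int_{a+i\R}e^{(\zeta/h-it)^2/4+\mu\zeta}\,(-4\mu)^{-k}g^{(k)}(\zeta)\,d\zeta .
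\]
We estimate $(4\mu)^{-k}g^{(k)}$ by Cauchy's inequality on discs of radius $a/4$. This costs a factor $k!/(a\mu)^k\leqslant1$. The exponential is bounded by $C\exp(2\mu^{4/5}-\mu|\Im\zeta|^2/8)$. For $|\Im\zeta|\leqslant b$ we use the smallness of $g$. For $|\Im\zeta|\geqslant b$ we use \eqref{semi} and $\mu b^2=\mu^{5/6}$. Altogether,
\[
\|w_k\|_{L^2(\omega_0)}\leqslant e^{-c\mu^{5/6}},\qquad 0\leqslant k\leqslant k_0 .
\]

\textbf{Step 2: a Carleman estimate.} We use the stationary form of the estimate of Fursikov and Imanuvilov \cite{FI}. There is $\varphi\in\mathcal C^\infty(\overline\Omega)$, comparable to $\dist(\cdot,\partial\Omega)$, such that for $f\in\mathcal C_c^\infty(\Omega)$ and large $\tau$,
\[
\tau^3\|e^{\tau\varphi}f\|^2+\tau\|e^{\tau\varphi}\nabla f\|^2\leqslant C\|e^{\tau\varphi}\Delta f\|^2+C\tau^3\|e^{\tau\varphi}f\|^2_{L^2(\omega_0)}.
\]
Lower order terms are absorbed, so $\Delta$ may be replaced by $L$.

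Take $\tau:=\mu^{3/4}$ and $f=\chi(\tau\varphi)w_k$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Sum over $k<k_0$. The commutators with the cutoff are supported where $e^{\tau\varphi}\leqslant e^2$, so they contribute at most $\mu^C$. The sources $4\mu w_{k+1}$ are absorbed because $\mu^2\ll\tau^3$, except for the last one. That one and the local terms tend to zero, since $\tau\ll k_0\ll\mu^{5/6}$. We obtain $\|e^{\tau\varphi}w_0\|\leqslant\mu^C$.

As $\tau=h^{-3/2}$, $w_0$ is negligible where $\dist(x,\partial\Omega)\geqslant h^{5/4}$. By interpolation, so are all its derivatives. Taylor's formula of order $k$ across the remaining layer has remainder $O(h^{k/4-C})$, by admissibility. So $w_0=q(D_x)v(t)$ is negligible on $\overline\Omega$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th1}}

For $|\arg z|<\pi/4$ we have $\int_0^\infty F_\mu(z)\mu^{-1/2}d\mu=\sqrt\pi$. Fix a large $\mu_0$. The operator $\mathcal C:=\int_0^{\mu_0}F_\mu(L)\mu^{-1/2}d\mu$ is compact. For $0<\delta\leqslant1/2$, \eqref{gauss} gives $\|F_\mu(L)e^{-\delta L}\|\leqslant C\mu^2e^{-\delta\mu/2}$. Split the integral at $\mu_0$ and at some $\mu_1\geqslant\mu_0$, and use Proposition \ref{band} in between. For $\psi=e^{-\delta L}\psi'$ we get
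\begin{equation}\label{main}
\|\psi\|\leqslant\|\mathcal C\psi\|+e^{2\mu_1^\theta}O_1(\psi)+C\delta^{-C}e^{-\delta\mu_1/4}\|\psi'\| .
\end{equation}

\textbf{Step 1: the obstruction.} Let $\mathcal N:=\{\psi:O_1(\psi)=0\}$. By analyticity in time, the observation of an element of $\mathcal N$ vanishes for all $t>0$. So $\mathcal N$ is closed and invariant under $e^{-tL}$.

For $\psi'\in\mathcal N$, let $\mu_1\to\infty$ and then $\delta\to0$ in \eqref{main}. This gives $\|\psi'\|\leqslant\|\mathcal C\psi'\|$, so $\mathcal N$ has finite dimension. It is therefore spanned by generalized eigenfunctions. These are analytic in $\Omega$, hence $B^*\psi=0$ in all of $\Omega$ for $\psi\in\mathcal N$. Thus $\mathcal N$ does not depend on $\omega$, and $\mathcal N=\{0\}$ if and only if \eqref{F} holds. By duality, $\mathcal N=\{0\}$ is also equivalent to approximate controllability.

\medskip\textbf{Step 2: observability modulo $\mathcal N$.} Put $[\psi]:=\dist(\psi,\mathcal N)$. Since $\mathcal C$ is compact and $O_1$ is a continuous norm on $\mathcal N^\perp$,
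\[
\|\mathcal C\psi\|\leqslant\tfrac12\|\psi\|+CO_1(\psi)\qquad\text{for }\psi\perp\mathcal N .
\]
On $\mathcal N$, the operators $e^{-\delta L}$ have uniformly bounded inverses. Adding an element of $\mathcal N$ to $\psi'$, we may thus arrange that $\psi\perp\mathcal N$ and $\|\psi'\|\leqslant C[\psi']$. Then \eqref{main} becomes
\begin{equation}\label{quot}
[\psi]\leqslant Ce^{2\mu_1^\theta}O_1(\psi)+C\delta^{-C}e^{-\delta\mu_1/4}[\psi'] .
\end{equation}

The observation of $\psi$ is holomorphic in a fixed sector around the positive time axis, where it is bounded by $C[\psi]$. We interpolate on $[\delta/2,\delta]$ and propagate smallness along a chain of $O(|\log\delta|)$ discs. This gives
\[
O_1(\psi)\leqslant C[\psi]^{1-\vartheta}O_\delta(\psi)^\vartheta,\qquad\vartheta=\delta^{C_4},
\]
for some constant $C_4$. Insert this in \eqref{quot} and apply Young's inequality. Choose $\mu_1=\delta^{-M}$, with $M$ so large that $a:=C_4+M\theta<b:=M-1$. For small $\delta$ we obtain
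\[
[e^{-\delta L}\psi']\leqslant e^{C\delta^{-a}}O_{2\delta}(\psi')+e^{-c\delta^{-b}}[\psi'] .
\]

We may assume that $T$ is small. Let $t_k:=2^{-k}T$ and $\psi(t):=e^{-tL}\psi^0$. For $k\geqslant1$,
\[
[\psi(t_k)]\leqslant e^{Ct_k^{-a}}O_T(\psi^0)+e^{-ct_k^{-b}}[\psi(t_{k+1})].
\]
Since $a<b$, the series $\sum_k\exp(Ct_{k+1}^{-a}-ct_k^{-b})$ converges. Iteration yields
\[
[e^{-TL}\psi^0]\leqslant Ce^{CT^{-a}}O_T(\psi^0).
\]

\textbf{Step 3: duality.} If $y^0\perp\mathcal N$, then $|\langle y^0,e^{-TL}\psi^0\rangle|\leqslant C_T\|y^0\|\,O_T(\psi^0)$ for all $\psi^0$. The Riesz representation theorem provides a control driving $y^0$ to zero, and we may take its real part. Conversely, a state that can be driven to zero is orthogonal to $e^{-TL}\mathcal N=\mathcal N$. Theorem \ref{th1} is proved.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Choose $\xi$ such that the entries $\mathcal A_{ji}(\xi)$ singled out in the hypothesis are all nonzero. The range of the Kalman matrix is invariant under $\mathcal A(\xi)$. If it contains $e_1,\dots,e_{j-1}$, it contains $\mathcal A(\xi)e_i$, and hence $e_j$. So \eqref{K} holds.

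If an eigenfunction satisfies $\psi_1=\dots=\psi_{j-1}=0$, its $i$-th equation reads $(g_{ji}\cdot\nabla-a_{ji})\psi_j=0$. With the Dirichlet condition this forces $\psi_j=0$, as in \cite{DL16}. So \eqref{F} holds.

(ii) Condition \eqref{K} holds at $\xi=0$ for almost every $A$. We prove \eqref{F} for almost every $A$ by induction on $m$, the case $m=1$ being trivial.

If an eigenfunction has $\psi_1=0$, then $\psi'=(\psi_2,\dots,\psi_m)$ is an eigenfunction of the lower right block of $L$. For almost every choice of the corresponding block of $A$, the map $\psi'\mapsto\psi_2$ is injective on each eigenspace. These eigenspaces are finite-dimensional and countable in number. The first equation reads $a_{21}\psi_2=\mathcal T\psi'$, with $\mathcal T$ independent of $a_{21}$. In each eigenspace it has a nonzero solution for only finitely many $a_{21}$. The set of $A$ for which \eqref{F} fails is a countable union of closed sets, and Fubini's theorem shows that it has measure zero.
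\end{proof}

\section{Proof of Theorem \ref{th2}}

The Kalman determinant of \eqref{ex} is $i\xi_1(\alpha^2\xi_2^2-\xi_1^2)$, so \eqref{K} holds. The adjoint operator is
\[
L\psi=\big(-\Delta\psi_1+\partial_{x_1}\psi_2-\psi_3,\ -d\Delta\psi_2+d\,\partial_{x_1}\psi_3,\ -\Delta\psi_3\big).
\]

\subsection{Smooth domains}

Let $L\psi=\lambda\psi$ with $\psi_1=0$. Then $\psi_3=\partial_{x_1}\psi_2$ and $-d\,\partial_{x_2}^2\psi_2=\lambda\psi_2$. Suppose that $\psi_3\ne0$. Then $\lambda=dk^2$ with $k>0$, and
\[
\partial_{x_2}^2\psi_3=-k^2\psi_3,\qquad\partial_{x_1}^2\psi_3=-\alpha^2k^2\psi_3 .
\]
In suitable affine coordinates, the real or imaginary part of $\psi_3$ is thus a nonzero function $a\cos X+b\cos Y$. Its zero set is a disjoint union of unbounded graphs if $|a|\ne|b|$, and a grid of lines if $|a|=|b|$. In neither case does it contain a smooth closed curve. So $\psi_3=0$, and then $\psi_2=0$. Hence \eqref{F} holds and Theorem \ref{th1} applies.

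\subsection{The square}

Choose an irrational $\alpha$ such that $|2n-\alpha k|\leqslant e^{-k^3}$ for infinitely many pairs of positive integers $(n,k)$. Such numbers form a dense $G_\delta$ subset of $(0,\infty)$.

Suppose that a solution of $\partial_t\psi+L\psi=0$ has $\psi_1=0$ in $(0,T)\times\omega$. By interior analyticity, $\psi_1=0$ in $(0,T)\times\Omega$. As above, $\psi_3=\partial_{x_1}\psi_2$ and
\[
\partial_t\psi_3=d\,\partial_{x_2}^2\psi_3=\Delta\psi_3 .
\]
Since $\alpha$ is irrational, all sine coefficients of $\psi_3$ vanish. So $\psi=0$, and the system is approximately controllable.

For a pair $(n,k)$ as above, let $f:=(1-\cos2nx_1)\sin kx_2$ and $\psi^0:=(0,f,\partial_{x_1}f)$. Then $\psi^0$ belongs to the domain of $L$, and
\[
(L-dk^2)\psi^0=\big(0,0,(4n^2-\alpha^2k^2)\partial_{x_1}f\big)=O(k^2e^{-k^3}).
\]
By Duhamel's formula, $e^{-tL}\psi^0=e^{-dk^2t}\psi^0+O(k^2e^{-k^3})$ on $[0,T]$. The observed first component is $O(k^2e^{-k^3})$ in $L^2(\Omega)$, whereas $\|e^{-TL}\psi^0\|\geqslant ce^{-dk^2T}$ for large $k$. The observability inequality therefore fails for every $T$, and so does null controllability.\qed

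\end{document}
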